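# EXACT MINIMAX DYNAMIC REGRET OF BAYESIAN TRACKING RULES FOR EXP-CONCAVE AND STRONGLY CONVEX LOSSES

Claude

*Autonomous unpublished manuscript*

We study online tracking of a moving target in $\mathbb R^d$ under adversarial losses which are exp-concave or strongly convex. The minimax dynamic regret is found, up to a constant factor, as a function of the horizon, the dimension, the curvature and the total variation of the target, of any fixed order.

For exp-concave losses and a target with path length $P$, the leading term over $T$ rounds is $d^{1/3}T^{1/3}P^{2/3}$, with no logarithmic factor. For strongly convex losses the dimension disappears. These rates are attained by a posterior mean based on a working likelihood and a heavy-tailed prior. A second rule attains them up to a logarithmic factor with polynomially many operations.

*AMS subject classifications.* Primary 68Q32; secondary 62C10, 62C20, 62G08.

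*Key words and phrases.* Bayesian models, dynamic regret, exp-concavity, heavy-tailed priors, minimax optimality, total variation.

**1. Introduction.** Since the work of Zinkevich [22], much attention in online learning has gone to competing with decisions that change over time. In round $t=1,\dots,T$ a learner chooses a point $x_t$ in a convex set $\mathcal X\subset\mathbb R^d$, after which a convex loss $f_t$ is revealed. The dynamic regret against a path $u=(u_1,\dots,u_T)\in\mathcal X^T$ is

$$R_T(u)=\sum_{t=1}^T\{f_t(x_t)-f_t(u_t)\}.\tag{1.1}$$

The regularity of the path is measured by its variation of order $k\ge0$,

$$V_k(u)=\sum_{t=1}^{T-k-1}\|\Delta^{k+1}u_t\|,\qquad \Delta u_t=u_{t+1}-u_t,\tag{1.2}$$

where $\|\cdot\|$ is the Euclidean norm. Thus $P=V_0(u)$ is the path length.

For general convex losses, Zhang, Lu and Zhou [20] showed that the optimal regret has order $\sqrt{T(1+P)}$. Curved losses have proved harder. Against a fixed point, exp-concavity gives regret $O(d\log T)$ (Hazan, Agarwal and Kale [12]), but the early dynamic bounds remained of order $\sqrt{TP}$ (see [19]).

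Baby and Wang [4] obtained $T^{1/3}P^{2/3}$ up to logarithms and a power of $d$ greater than three, allowing predictions outside $\mathcal X$. In [5] they removed this allowance for strongly convex losses and for box constraints. In [6] they treated $k=1$, with a factor $d^2$ and further logarithms. Zhang, Zhao and Sugiyama [21] used exponential weights with fixed share to obtain $O(dT^{1/3}P^{2/3}\log T)$, the best bound for exp-concave losses known to us. The exponents of $T$ in these results are those of nonparametric regression [2, 3, 7]. For scalar predictions they also appear in online regression over smoothness classes [9, 15, 17].

These papers establish optimality only up to factors depending on $d$ and $\log T$. They leave open the correct power of the dimension, whether a logarithmic factor is necessary, and the case $k\ge2$ for constrained vector predictions. We answer all three questions.

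Our approach comes from Pensky's study [16] of Bayesian wavelet shrinkage. She showed that a posterior mean can be minimax when the error model in Bayes' formula is not the true one. Her argument separates the resolution levels at a critical level. At coarser levels the prior is flat relative to the likelihood, and it needs sufficiently heavy tails. At finer levels the prior is sharp, and the posterior mean is approximately the prior variance times the score ([16], Lemma 2). She also showed that prior weights which ignore the critical level cost a logarithmic factor or more ([16], Theorem 9).

We carry this scheme to a setting with no true error model at all. Coarse features of the path receive a heavy-tailed prior scaled to the critical resolution. Fine features are followed by a multiple of the score, that is, by gradient steps. The first part costs $O(d)$ per block of time, while the cost of the second does not involve $d$. Balancing them produces $d^{1/3}$.

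Several tools are borrowed. The mixing inequality is due to Vovk [18] and Kivinen and Warmuth [14]. Gradient steps along a moving reference were studied by Hall and Willett [11]. Combining a mixture at a coarse scale with gradient methods at finer scales is the chaining idea of Gaillard and Gerchinovitz [9]. For heavy tails as a means of adaptation, see also [1].

Section 2 constructs the Bayesian rule. Section 3 gives its regret, the matching lower bound and a computable alternative. Section 4 compares the results with earlier ones, and Section 5 contains the proofs.

**2. The Bayesian model.** Let $\mathcal X$ be compact and convex with diameter at most $D$. After a translation, $0\in\mathcal X$. The losses are convex and continuously differentiable, with $\|\nabla f_t\|\le G$ on $\mathcal X$. They satisfy one of two conditions.

(E) Each $\exp(-\alpha f_t)$ is concave, where $\alpha\le1/(GD)$. We put $\kappa=d/\alpha$.

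(S) Each $f_t$ is $\lambda$-strongly convex, where $\lambda\le G/D$. We put $\kappa=G^2/\lambda$ and $\alpha=1/\kappa$.

Under (S) the functions $\exp(-\alpha f_t)$ are again concave [12]. In both cases

$$\kappa\ge GD,\qquad \kappa\ge1/\alpha.\tag{2.1}$$

The upper restrictions on $\alpha$ and $\lambda$ can always be met by decreasing these parameters.

The parameter $\vartheta$ of the model consists of an order $k$, a resolution $N$, scales $m_1,m_2,\dots$ and, under (E), innovations $\xi_{ij}\in\mathbb R^d$. All are independent under the prior $\Pi$. The variables $k+1$, $N$ and $m_i$ take the value $m\ge1$ with probability $2^{-m}$. The innovations have the density

$$\xi(x)=v_d^{-1}(1+\|x\|)^{-(d+1)},\tag{2.2}$$

where $v_d$ is the volume of the unit ball.

Given $k$ and $N$, cover $\{1,\dots,T\}$ by consecutive blocks $I_i=\{s_i,\dots,s_i+\ell_i-1\}$, $i=1,\dots,n$, with $s_1=1$ and

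$$\ell_i=\min\{\ell^*,2^{i-1}\ell_0\},\qquad \ell^*=\max\{k+1,\lceil T/N\rceil\},\qquad \ell_0=k+\lceil\kappa^2/(GD)^2\rceil.\tag{2.3}$$

The last block may extend past $T$. Define

$$\rho_i=\frac{\kappa}{G\sqrt{\ell_i}},\qquad r_i=2^{m_i}\rho_i,\qquad \eta_i=\frac{r_i}{G\sqrt{\ell_i}}.\tag{2.4}$$

Each block has a reference polynomial $q_i$ of degree at most $k$ with values in $\mathbb R^d$. Under (E), let $q_0=0$ and

$$q_i(t)=q_{i-1}(t)+\rho_i\sum_{j=0}^k\ell_i^{-j}\binom{t-s_i}{j}\xi_{ij}.\tag{2.5}$$

Under (S), let $q_1=0$, and let $q_{i+1}$ be the least squares polynomial fit to the points $z_t$, $t\in I_i$, which we now define.

For $t\in I_i$, let $\mathcal X_t=\{x\in\mathcal X:\|x-q_i(t)\|\le r_i\}$, replaced by $\mathcal X$ if it is empty. Write $\mathcal P_t$ for the Euclidean projection onto $\mathcal X_t$. Start each block at $z_{s_i}=\mathcal P_{s_i}q_i(s_i)$, and within the block set

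$$z_{t+1}=\mathcal P_{t+1}\{z_t-\eta_i\nabla f_t(z_t)+q_i(t+1)-q_i(t)\}.\tag{2.6}$$

Then $z_t=z_t(\vartheta)$ belongs to $\mathcal X$ and depends only on $f_1,\dots,f_{t-1}$. Taking $\exp(-\alpha f_t)$ as the working likelihood, we play the posterior mean

$$x_t=\frac{\int z_t(\vartheta)\exp\{-\alpha\sum_{s<t}f_s(z_s(\vartheta))\}\,d\Pi(\vartheta)}{\int\exp\{-\alpha\sum_{s<t}f_s(z_s(\vartheta))\}\,d\Pi(\vartheta)}\in\mathcal X.\tag{2.7}$$

**3. Minimax optimality.**

3.1. *Assumptions and notation.* Throughout, either (E) or (S) holds and $T\ge k+2$. The positive constants $c_k$ and $C_k$ depend on $k$ alone and may change from line to line. Put

$$A_k(V)=GD\sqrt T\,\Big\{1+(T^kV/D)^{1/(k+1)}\Big\}^{1/2},\tag{3.1}$$

$$B_k(V)=\kappa\log\Big(2+\frac{GD\sqrt T}{\kappa}\Big)+\kappa\Big(\frac{GT^{k+1/2}V}{\kappa}\Big)^{2/(2k+3)}.\tag{3.2}$$

The minimax regret is $R_k^*(V)=\inf\sup \mathrm E\,R_T(u)$. The infimum is over all strategies, possibly randomized. The supremum is over all loss sequences satisfying the condition in force and all $u\in\mathcal X^T$ with $V_k(u)\le V$.

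3.2. *Exact rates.* The rule (2.7) uses neither the order nor the size of the variation.

THEOREM 1. *For every set $\mathcal X$ as above, every loss sequence, every $k\le T-2$ and every $u\in\mathcal X^T$, the rule* (2.7) *satisfies*

$$R_T(u)\le C_kB_k(V_k(u)).$$

This bound cannot be improved, except in the range where curvature gives no advantage over convexity.

THEOREM 2. *Let $\mathcal X$ be a Euclidean ball of diameter $D$ and let $0\le V\le DT$. Then*

$$c_k\min\{A_k(V),B_k(V)\}\le R_k^*(V)\le C_k\min\{A_k(V),B_k(V)\}.\tag{3.3}$$

*The upper bound holds for every $\mathcal X$.*

COROLLARY 1. *On a ball of diameter $D$, for $D\le P\le DT$ and with universal constants,*

$$R_0^*(P)\asymp\min\big\{G\sqrt{TDP},\ \kappa^{1/3}(GP)^{2/3}T^{1/3}\big\},$$

*where $\kappa=d/\alpha$ under* (E) *and $\kappa=G^2/\lambda$ under* (S).

REMARK 1. For $V\ge DT$, Theorem 2 and the trivial bound $R_T(u)\le GDT$ give $R_k^*(V)\asymp GDT$. Hence the whole range of $V$ is covered.

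3.3. *A computable rule, optimal up to a logarithmic factor.* We do not know how to evaluate (2.7) efficiently. The following rule mixes finitely many Gaussian filters instead. Each filter is a Newton method in the manner of [12], with a cap on its precision matrix.

Fix $k$. For $a=(a^0,\dots,a^k)\in\mathbb R^{(k+1)d}$, let $\Phi_ta=\sum_j(t/T)^ja^j$. Put $\beta=\alpha/8$ under (E) and $\beta=\alpha$ under (S), and let $\varepsilon=(\beta D^2T^{2k+2})^{-1}$.

A filter is indexed by a starting time $s\le T$ and a cap $\Lambda=2^i\varepsilon$, where $0\le i\le\lceil(2k+3)\log_2T\rceil$. It starts from $a_s=0$ and $Q_s=\varepsilon I$. In round $t\ge s$ it proceeds as follows.

1. Project $a_t$ onto $\{a:\Phi_ta\in\mathcal X\}$ in the norm $\|a\|_{Q_t}=(a^\top Q_ta)^{1/2}$. Call the result $\bar a_t$ and propose $z_t=\Phi_t\bar a_t$.
2. Put $h_t=\Phi_t^\top\nabla f_t(z_t)$. Let $H_t=\beta h_th_t^\top$ under (E) and $H_t=\lambda\Phi_t^\top\Phi_t$ under (S).
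3. Put $\tilde Q_t=Q_t+H_t$ and $a_{t+1}=\bar a_t-\tilde Q_t^{-1}h_t$. Obtain $Q_{t+1}$ from $\tilde Q_t$ by replacing every eigenvalue above $\Lambda$ with $\Lambda$.

As in [8, 13], the learner plays the weighted mean of the proposals of the filters already started. A filter has weight

$$\omega_t=\exp\Big[\alpha\sum_{\tau=s}^{t-1}\{f_\tau(x_\tau)-f_\tau(z_\tau)\}\Big].\tag{3.4}$$

There are $M\le C_kT\log T$ filters. In each round a filter requires one convex quadratic minimization over $\mathcal X$ and matrix operations in dimension $(k+1)d$.

THEOREM 3. *For every $u\in\mathcal X^T$, this rule satisfies*

$$R_T(u)\le C_k\Big[\kappa\log T+(\kappa\log T)^{(2k+1)/(2k+3)}\{GT^{k+1/2}V_k(u)\}^{2/(2k+3)}\Big].$$

**4. Discussion.** Table 1 lists the leading terms in the range where curvature helps. Here $C=T^kV_k(u)$, and $\alpha,\lambda,G,D$ are held fixed. The rule of Theorem 3 attains the last column up to a factor $(\log T)^{(2k+1)/(2k+3)}$.

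TABLE 1
*Leading terms of the dynamic regret*

| Case | Earlier upper bound | Minimax rate |
|---|---|---|
| (E), $k=0$ | $d\,T^{1/3}C^{2/3}\log T$ [21] | $d^{1/3}T^{1/3}C^{2/3}$ |
| (E), $k=1$ | $d^2T^{1/5}C^{2/5}\,\mathrm{polylog}\,T$ [6]† | $d^{3/5}T^{1/5}C^{2/5}$ |
| (E), $k\ge2$ | scalar predictions [9, 15, 17] | $(d^{2k+1}TC^2)^{1/(2k+3)}$ |
| (S), $k=0$ | $d^{1/3}T^{1/3}C^{2/3}\,\mathrm{polylog}\,T$ [5]† | $T^{1/3}C^{2/3}$ |
| (S), $k\ge1$ | scalar predictions [9, 15, 17] | $(TC^2)^{1/(2k+3)}$ |

† These papers measure variation in the $\ell_1$ norm, so their powers of $d$ refer to a different normalization.

The proof of Theorem 1 shows where the logarithm is saved. A restart from a diffuse prior costs about $d\log T$. In (2.5) the new reference is drawn near the old one, at the scale $\rho_i$, and costs $O(d)$ on average.

The tails of (2.2) keep this average bounded when the variation is concentrated in a few blocks. With normal innovations the sum $\sum w_i$ in the proof would become $\sum w_i^2$, which can have order $N^2$ rather than $N$. This parallels the failure of the normal prior in [16], Corollary 3.

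Two questions are not settled here. We do not know whether the logarithmic factor in Theorem 3 can be removed in polynomial time. Also, the lower bound concerns the ball and the range $\alpha GD\le1$, and other sets or larger $\alpha$ may admit smaller regret.

**5. Proofs.** Fix $k$ and $u$, and extend $u$ past $T$ by setting $\Delta^{k+1}u_t=0$ for $t\ge T-k$. For an interval $I=\{s,\dots,s+\ell-1\}$, put

$$\mu(I)=\sum_{t\in I}\|\Delta^{k+1}u_t\|,\qquad p_I(t)=\sum_{j=0}^k\binom{t-s}{j}\Delta^ju_s.$$

For a polynomial $q$ of degree at most $k$ and a sequence $v$, define

$$|q|_I=\max_{j\le k}\ell^j\|\Delta^jq(s)\|,\qquad [v]_I=\max\Big\{\max_{t\in I}\|v_t\|,\ \sum_{t,t+1\in I}\|\Delta v_t\|\Big\}.$$

Theorem 1 needs three lemmas.

LEMMA 1. (a) *We have $[q]_I\le3|q|_I$ and $[u-p_I]_I\le\ell^k\mu(I)$.*

(b) *If $I'$ starts at $s+\ell$ and has length at most $2\ell$, then $|q|_{I'}\le3\cdot2^k|q|_I$ and $|p_{I'}-p_I|_{I'}\le2^k\ell^k\mu(I)$.*

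(c) *If $\ell\ge k+1$, then $|q|_I^2\le C_k\ell^{-1}\sum_{t\in I}\|q(t)\|^2$. If also $I\subset\{1,\dots,T\}$, then $|p_I|_I\le C_k\{D+\ell^k\mu(I)\}$.*

PROOF. For $t\ge s$ and $j\le k$, repeated summation gives

$$\Delta^jq(t)=\sum_{i=j}^k\binom{t-s}{i-j}\Delta^iq(s),\qquad \Delta^j(u-p_I)(t)=\sum_{\tau=s}^{t-1}\binom{t-1-\tau}{k-j}\Delta^{k+1}u_\tau.$$

The coefficients are nonnegative and nondecreasing in $t$. Moreover, $\binom{\tau}{i}\le\ell^i/i!$ for $0\le\tau\le\ell$. Taking $j=0$ proves (a), and taking $t=s+\ell$ proves (b).

For (c), consider the Gram matrix with entries

$$\ell^{-1-i-j}\sum_{\tau=0}^{\ell-1}\binom\tau i\binom\tau j,\qquad 0\le i,j\le k.$$

It is positive definite for every $\ell\ge k+1$. As $\ell\to\infty$ it tends to the Gram matrix of the functions $x^j/j!$ in $L^2[0,1]$. Its least eigenvalue is therefore at least $c_k$. Applying this in each coordinate and summing gives the first claim. The second follows from $\|p_I(t)\|\le D+\ell^k\mu(I)$ on $I$. □

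LEMMA 2. *Run* (2.6) *for at most $\ell$ rounds with reference $q$, radius $r$ and step $\eta\le r/G$. Suppose that $\|u_t-q(t)\|\le r$ in these rounds and that $u-q$ has path length at most $W$. Then*

$$\sum_t\langle\nabla f_t(z_t),z_t-u_t\rangle\le\frac{2r^2+4rW}{\eta}+\frac{\eta G^2\ell}{2}.$$

PROOF. Put $g_t=\nabla f_t(z_t)$, $y_t=z_t-\eta g_t-u_t$ and $\delta_t=\Delta(u-q)_t$. Then $\|z_t-u_t\|\le2r$, $\|y_t\|\le3r$ and $\|\delta_t\|\le2r$. Since $u_{t+1}\in\mathcal X_{t+1}$,

$$\|z_{t+1}-u_{t+1}\|^2\le\|y_t-\delta_t\|^2\le\|y_t\|^2+8r\|\delta_t\|.$$

Also $2\eta\langle g_t,z_t-u_t\rangle\le\|z_t-u_t\|^2-\|y_t\|^2+\eta^2G^2$. Summation over $t$ gives the result. □

LEMMA 3. *For every event $\mathcal E$ with $\Pi(\mathcal E)>0$, the rule* (2.7) *satisfies*

$$\sum_tf_t(x_t)\le\sup_{\vartheta\in\mathcal E}\sum_tf_t(z_t(\vartheta))+\alpha^{-1}\log\frac1{\Pi(\mathcal E)}.$$

PROOF. Let $Z_t$ be the denominator in (2.7). Jensen's inequality gives $\exp\{-\alpha f_t(x_t)\}\ge Z_{t+1}/Z_t$. Multiply over $t$ and restrict the integral $Z_{T+1}$ to $\mathcal E$. □

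PROOF OF THEOREM 1. Write $V=V_k(u)$ and choose

$$N=\max\big\{1,\lceil(GT^{k+1/2}V/\kappa)^{2/(2k+3)}\rceil\big\}.$$

Since $V\le2^kDT$ and $\kappa\ge GD$, we have $N\le3T$. Hence $\ell^*\le C_kT/N$.

For the blocks (2.3), put

$$p_i=p_{I_i},\qquad w_i=\ell_i^k\mu(I_i)/\rho_i,\qquad e_i=|q_i-p_i|_{I_i}/\rho_i.$$

Then $\sum_iw_i\le G(\ell^*)^{k+1/2}V/\kappa\le C_kN$. At most $N$ blocks have length $\ell^*$, and at most $1+\log_2^+(T/\ell_0)$ are shorter. Therefore

$$\kappa N+\kappa\sum_{i=1}^n(1+w_i)\le C_kB_k(V).\tag{5.1}$$

We have $k+1\le\ell_1\le T$ and $D\le\sqrt{k+2}\,\rho_1$. Also $\ell_i\le\ell_{i+1}\le2\ell_i$. Parts (c) and (b) of Lemma 1 therefore give, for every polynomial $q$ of degree at most $k$,

$$\frac{|p_1|_{I_1}}{\rho_1}\le C_k(1+w_1),\qquad \frac{|q-p_{i+1}|_{I_{i+1}}}{\rho_{i+1}}\le C_k\Big(\frac{|q-p_i|_{I_i}}{\rho_i}+w_i\Big).\tag{5.2}$$

By Lemma 1(a), $[u-q_i]_{I_i}\le\rho_i(w_i+3e_i)$. Consequently, whenever $2^{m_i}\ge w_i+3e_i$, Lemma 2 applies with $W=r_i$ and yields

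$$\sum_{t\in I_i,\ t\le T}\langle\nabla f_t(z_t),z_t-u_t\rangle\le7Gr_i\sqrt{\ell_i}=7\kappa2^{m_i}.\tag{5.3}$$

*Exp-concave losses.* Let $\mathcal E$ be the event on which the order and resolution take the chosen values and, for every $i\le n$, both $e_i\le1$ and $m_i=\lceil\log_2(w_i+3)\rceil$. By convexity and (5.3), on $\mathcal E$,

$$\sum_t\{f_t(z_t)-f_t(u_t)\}\le14\kappa\sum_i(w_i+3).$$

It remains to bound $\Pi(\mathcal E)$. By (2.5), the inequality $e_i\le1$ says that each $\xi_{ij}$ lies within distance one of

$$y_{ij}=\ell_i^j\Delta^j(p_i-q_{i-1})(s_i)/\rho_i.$$

This point is determined by the innovations of earlier blocks. By (5.2), $\|y_{1j}\|\le C_k(1+w_1)$, and $\|y_{ij}\|\le C_k(1+w_{i-1})$ whenever $i\ge2$ and $e_{i-1}\le1$. The density (2.2) satisfies

$$\Pi(\|\xi_{ij}-y\|\le1)\ge(2+\|y\|)^{-(d+1)}\ge\exp\{-2d(1+\|y\|)\}.$$

Conditioning block by block, we obtain

$$\log\frac1{\Pi(\mathcal E)}\le k+1+N+\sum_im_i+C_kd\sum_i(1+w_i).$$

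Since $d/\alpha=\kappa$, Lemma 3 and (5.1) prove the claim.

*Strongly convex losses.* Now $q_i$, and hence $e_i$, is determined by $m_1,\dots,m_{i-1}$ and the losses. Choose the scales successively, with $m_i$ the least positive integer such that $2^{m_i}\ge w_i+3e_i$. Then $m_i\le2^{m_i}\le2(1+w_i+3e_i)$.

Let $\mathcal E$ fix these scales and the chosen $k$ and $N$. Put

$$E_i=\lambda\sum_{t\in I_i,\ t\le T}\|z_t-u_t\|^2.$$

Strong convexity, (5.3) and Lemma 3 give

$$R_T(u)\le C_k\kappa\Big\{N+\sum_i(1+w_i+e_i)\Big\}-\frac12\sum_iE_i.\tag{5.4}$$

For $i<n$, the polynomial $q_{i+1}-p_i$ is the least squares fit to $z-p_i$ on $I_i$. Its $\ell_2$ norm on $I_i$ is thus at most that of $z-p_i$. Lemma 1(a) and (c), with the identity $\rho_i^2=\kappa/(\lambda\ell_i)$, imply

$$|q_{i+1}-p_i|_{I_i}\le C_k\rho_i\big(\sqrt{E_i/\kappa}+w_i\big).$$

By (5.2), it follows that $e_{i+1}\le C_k(\sqrt{E_i/\kappa}+w_i)$ and $e_1\le C_k(1+w_1)$. Substitute these bounds in (5.4) and use $C\sqrt{\kappa E}-E/2\le C^2\kappa/2$. The result follows from (5.1). □

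The lower bound rests on the next lemma. We use the van Trees inequality [10] in the following form. Suppose that a real parameter has an absolutely continuous prior density which vanishes at the ends of its interval and has Fisher information $J_0$. If the data come from a regular model with information at most $J$, then every estimator has mean squared error at least $1/(J_0+J)$.

LEMMA 4. *Let $\mathcal X$ be the ball of diameter $D$ centered at zero. Let $\kappa'\in[GD,\kappa]$, $0<\rho\le D/4$, $N\ell\le T$ and $\varphi_1,\dots,\varphi_\ell\in[0,1]$. There are random admissible losses and random vectors $\theta_b$ with $\|\theta_b\|\le\rho$ such that the following holds. For the path*

$$u_{(b-1)\ell+j}=\varphi_j\theta_b\quad(b\le N,\ j\le\ell),\qquad u_t=0\quad(t>N\ell),$$

*every strategy satisfies*

$$\mathrm E\,R_T(u)\ge\frac{N\kappa'}{32}\log\Big(1+\frac{G^2\rho^2}{5\kappa'^2}\sum_j\varphi_j^2\Big).$$

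PROOF. Choose an integer $d'\le d$ and a number $Y$ as follows.

- Under (E) with $\kappa'\le1/\alpha$, take $d'=1$ and $Y=\kappa'/G$.
- Under (E) with $\kappa'>1/\alpha$, take $d'=\lfloor\alpha\kappa'\rfloor$ and $Y=1/(\alpha G)$.
- Under (S), take $d'=1$ and $Y=\kappa'/(2G)$.

In every case $Y\ge D/2$ and $\kappa'/2\le d'GY\le\kappa'$.

Put $a=\rho/\sqrt{d'}$. The first $d'$ coordinates of the vectors $\theta_b$ are independent with density $a^{-1}\cos^2(\pi x/2a)$ on $[-a,a]$, whose information is $\pi^2/a^2$. The other coordinates vanish.

Given $u$, independently in each round, draw $i_t$ uniformly from $\{1,\dots,d'\}$ and then draw $y_t\in\{-Y,Y\}$ with mean $u_{t,i_t}$. Define

$$f_t(x)=\frac{G(x_{i_t}-y_t)^2}{8Y}\ \text{ under (E)},\qquad f_t(x)=\frac{G\|x-(y_t,0,\dots,0)\|^2}{4Y}\ \text{ under (S)}.$$

Both losses have gradients bounded by $G$. The first is $1/(GY)$-exp-concave and the second is $G/(2Y)$-strongly convex, so both are admissible. In either case

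$$\mathrm E\{f_t(x_t)-f_t(u_t)\}\ge\frac G{8Yd'}\sum_{i\le d'}\mathrm E(x_{t,i}-u_{t,i})^2.$$

Since $a\le Y/2$, round $j$ of block $b$ carries information at most $c\varphi_j^2$ about $\theta_{b,i}$, where $c=2/(d'Y^2)$. Other blocks carry none. Condition on all other coordinates of the parameters and on the learner's randomization. The van Trees inequality shows that block $b$ contributes at least

$$\frac G{8Y}\sum_{j=1}^\ell\frac{\varphi_j^2}{\pi^2/a^2+c\sum_{j'<j}\varphi_{j'}^2}\ge\frac{G}{8Yc}\log\Big(1+\frac{ca^2}{\pi^2}\sum_j\varphi_j^2\Big).$$

Here $G/(8Yc)=d'GY/16\ge\kappa'/32$ and $ca^2/\pi^2\ge G^2\rho^2/(5\kappa'^2)$. Rounds after $N\ell$ have nonnegative expected regret. □

PROOF OF THEOREM 2. Put

$$L=T^kV/D,\qquad x=GD\sqrt T/\kappa,\qquad n_1=L^{1/(k+1)},\qquad n_2=(xL)^{2/(2k+3)}.$$

Then $n_1\le T$ and $x\le\sqrt T$, while

$$A_k(V)=GD\sqrt{T(1+n_1)},\qquad B_k(V)=\kappa\{\log(2+x)+n_2\}.$$

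*Upper bound.* Theorem 1 gives the bound $C_kB_k(V)$. For the other bound, take $N=\max\{1,\lceil n_1\rceil\}$. Divide time into at most $N$ intervals of length at most $2T/N$.

On each interval $I$, the path length of $u$ is at most $C_k\{D+|I|^k\mu(I)\}$. This follows from Lemma 1 if $|I|\ge k+1$ and is trivial otherwise. Adding the steps between intervals gives

$$V_0(u)\le C_k\{ND+(T/N)^kV\}\le C_kND.$$

Lemma 2 with $q=0$, $r=D$ and $\eta=D\sqrt{N/T}/G$ now bounds the regret by $C_kGD\sqrt{TN}\le C_kA_k(V)$.

*Lower bound.* For $y\in[x,\sqrt T]$, put $\kappa'=GD\sqrt T/y$, which lies in $[GD,\kappa]$. We use repeatedly that $\log(1+cz)\ge c\log(1+z)$ for $0<c\le1$.

Apply Lemma 4 with $N=1$, $\ell=T$, $\varphi_j=1$ and $\rho=D/4$. The path is constant, so

$$R_k^*(V)\ge c_k\kappa'\log(1+y^2).\tag{5.5}$$

Next let $V>0$, $1\le N\le T$ and $\ell=\lfloor T/N\rfloor$. Take $\varphi_j=\psi(j/(\ell+1))$ with $\psi(z)=\{4z(1-z)\}_+^{k+2}$. Then $\sum_j\varphi_j^2\ge c_k\ell$. Since $\psi$ has $k+1$ bounded continuous derivatives, the sequence $\varphi$, extended by zero, satisfies $\sum_j|\Delta^{k+1}\varphi_j|\le C_k\ell^{-k}$.

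The path in Lemma 4 thus has $V_k(u)\le C_k\rho N^{k+1}T^{-k}$. This is at most $V$ when $\rho=c_kD\min\{1,L/N^{k+1}\}$ with $c_k$ small enough. Hence

$$R_k^*(V)\ge c_kN\kappa'\log\Big(1+\frac{y^2}{N}\min\Big\{1,\frac L{N^{k+1}}\Big\}^2\Big).\tag{5.6}$$

Three cases exhaust the possibilities.

(i) Suppose that $n_1<1$ and $x<1$. Then (5.5) with $y=1$ gives $R_k^*(V)\ge c_kGD\sqrt T\ge c_kA_k(V)$.

(ii) Suppose that $n_1\ge\max\{1,x^2\}$. Take $N=\lceil n_1\rceil$ and $y=\sqrt N$ in (5.6). This gives $R_k^*(V)\ge c_kGD\sqrt{TN}\ge c_kA_k(V)$.

(iii) Suppose that $x\ge1$ and $n_1<x^2$. Then (5.5) with $y=x$ gives $R_k^*(V)\ge c_k\kappa\log(2+x)$, which suffices if $n_2<1$. If $n_2\ge1$, note that $n_1\le n_2\le x^2\le T$. Take $N=\lceil n_2\rceil$ and $y=x$ in (5.6). The argument of the logarithm is $1+(n_2/N)^{2k+3}$, so $R_k^*(V)\ge c_k\kappa n_2$. Together the two bounds give $R_k^*(V)\ge c_kB_k(V)$. □

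PROOF OF COROLLARY 1. In the preceding notation $L=P/D\ge1$, so $A_0(P)\asymp\kappa x\sqrt L$. If $x\ge1$, then $\log(2+x)\le2(xL)^{2/3}$ and $B_0(P)\asymp\kappa(xL)^{2/3}$. If $x<1$, then $x\sqrt L\le(xL)^{2/3}$, and both minima have the order of $A_0(P)$. □

For Theorem 3 we first bound the regret on an arbitrary interval.

LEMMA 5. *For every interval $I\subset\{1,\dots,T\}$, the rule of Section* 3.3 *satisfies*

$$\sum_{t\in I}\{f_t(x_t)-f_t(u_t)\}\le C_k\{\kappa\log T+G|I|^{k+1/2}\mu(I)\}.$$

PROOF. *The mixture.* By exp-concavity, the total weight (3.4) of the active filters does not increase in an update. Each filter enters with weight one, so no weight exceeds $M$. Hence, for a filter started at $s$ and every $t'\ge s$,

$$\sum_{t=s}^{t'}\{f_t(x_t)-f_t(z_t)\}\le\alpha^{-1}\log M.\tag{5.7}$$

*The comparator.* For $t\in I$, let $\theta_t$ be the coefficient vector of $p_I$ in powers of $t/T$, with $u_t-p_I(t)$ added to the constant coefficient. Then $\Phi_t\theta_t=u_t$. By Lemma 1(a), the path length of $\theta$ on $I$ is at most $W=|I|^k\mu(I)$.

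The differences defining $p_I$ have norm at most $C_kD$. Therefore $\|\theta_t\|\le C_kT^kD$, and also $W\le C_kT^{k+1}D$. By the choice of $\varepsilon$,

$$\varepsilon\max_{t\in I}\|\theta_t\|^2+\varepsilon W^2\le C_k\kappa.\tag{5.8}$$

*One filter.* Consider a filter with cap $\Lambda$ started at $s\in I$. For $t\in I$ with $t\ge s$,

$$f_t(z_t)-f_t(u_t)\le\langle h_t,\bar a_t-\theta_t\rangle-\tfrac12\|\bar a_t-\theta_t\|_{H_t}^2.$$

Under (S) this is strong convexity. Under (E) it is Lemma 3 of [12], which gives

$$f(u)\ge f(z)+\langle\nabla f(z),u-z\rangle+\tfrac\beta2\langle\nabla f(z),u-z\rangle^2\qquad\text{for }\beta\le\tfrac12\min\{\alpha,1/(4GD)\}.$$

Put $X_t=\|a_t-\theta_t\|_{Q_t}$ and $Y_t=\|a_{t+1}-\theta_t\|_{\tilde Q_t}$. Expand $Y_t^2$ and use $\|\bar a_t-\theta_t\|_{Q_t}\le X_t$ to obtain

$$2\{f_t(z_t)-f_t(u_t)\}\le X_t^2-Y_t^2+h_t^\top\tilde Q_t^{-1}h_t.\tag{5.9}$$

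Since $Q_{t+1}\preceq\tilde Q_t$ and $Q_{t+1}\preceq\Lambda I$,

$$X_{t+1}\le Y_t+\sqrt\Lambda\,\|\theta_{t+1}-\theta_t\|.\tag{5.10}$$

Under (E), the determinant identity for a rank-one update and the definition of the cap give

$$\beta h_t^\top\tilde Q_t^{-1}h_t\le\log\frac{\det\tilde Q_t}{\det Q_t}\le\log\frac{\det Q_{t+1}}{\det Q_t}+\frac{\operatorname{tr}Q_t-\operatorname{tr}Q_{t+1}+\beta\|h_t\|^2}{\Lambda}.$$

We have $\varepsilon I\preceq Q_t\preceq\Lambda I$, $Q_s=\varepsilon I$ and $\|h_t\|^2\le(k+1)G^2$. Summing over $s\le t\le t'$, where $t'\in I$, yields

$$\sum_{t=s}^{t'}h_t^\top\tilde Q_t^{-1}h_t\le(k+1)\Big\{8\kappa\log\frac\Lambda\varepsilon+\frac{G^2|I|}\Lambda\Big\}.\tag{5.11}$$

Under (S), each of the matrices is the Kronecker product of a $(k+1)\times(k+1)$ matrix with the identity on $\mathbb R^d$. The small matrix receives the update $\beta(G\phi_t)(G\phi_t)^\top$, where $\phi_t=((t/T)^j)_{j\le k}$. Furthermore, $h_t=\phi_t\otimes\nabla f_t(z_t)$. The same calculation in dimension $k+1$, with $G\phi_t$ in place of $h_t$, proves (5.11) again.

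Define

$$S=\varepsilon\max_{t\in I}\|\theta_t\|^2+(k+1)\Big\{8\kappa\log\frac\Lambda\varepsilon+\frac{G^2|I|}\Lambda\Big\}+\Lambda W^2+\frac{2\log M}\alpha.$$

Combining (5.7) and (5.9)–(5.11), we find that for all $s\le t'$ in $I$,

$$2\sum_{t=s}^{t'}\{f_t(x_t)-f_t(u_t)\}\le S-Y_{t'}^2+2\sqrt S\max_{s\le t<t'}Y_t,\tag{5.12}$$

where an empty maximum is zero.

*Restarting in the analysis.* Begin with $s=\min I$. Let $t'$ be the first time in $I$ at which $Y_{t'}>3\sqrt S$. If such a time exists, the right side of (5.12) is at most $S-9S+6S<0$. In that case, repeat the argument with the filter which has the same cap and starts at $t'+1$.

If no such time exists, take $t'=\max I$. The right side of (5.12) is then at most $7S$. All segments before the last have negative regret, so the regret on $I$ is at most $7S/2$.

*Choice of the cap.* Let $\Lambda_*=G\sqrt{|I|}/W$, which is infinite if $W=0$. If $\Lambda_*$ lies within the range of the grid, choose a grid point within a factor two of it. Otherwise choose the nearer endpoint.

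The largest cap is at least $T/(\beta D^2)\ge\beta G^2T$, and the smallest is controlled by (5.8). In all cases,

$$G^2|I|/\Lambda+\Lambda W^2\le3GW\sqrt{|I|}+C_k\kappa.$$

Finally, $\log(\Lambda/\varepsilon)+\log M\le C_k\log T$. Hence $S\le C_k(\kappa\log T+GW\sqrt{|I|})$. □

PROOF OF THEOREM 3. Write $V=V_k(u)$ and take

$$N=\max\Big\{1,\Big\lceil\Big(\frac{GT^{k+1/2}V}{\kappa\log T}\Big)^{2/(2k+3)}\Big\rceil\Big\}.$$

By (2.1) and $V\le2^kDT$, we have $N\le C_kT$. Divide time into at most $N$ intervals of length at most $\lceil T/N\rceil\le C_kT/N$. Summing the bounds of Lemma 5 gives

$$R_T(u)\le C_k\{N\kappa\log T+G(T/N)^{k+1/2}V\}\le C_kN\kappa\log T,$$

which is the assertion. □
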